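\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Sph}{{\mathbb S}}
\newcommand{\Lie}{{\mathcal L}}
\newcommand{\LE}{\mathcal{LE}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Max}{\mathrm{Max}}
\newcommand{\md}{\mathrm{mid}}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Pointwise decay for the Maxwell field]{A short proof of pointwise decay for the Maxwell field on black hole space-times}
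\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Metcalfe, Tataru and Tohaneanu showed that weak local energy decay and a zero resolvent bound imply peeling estimates, and $t^{-4}$ decay on compact sets, for the Maxwell field on nonstationary asymptotically flat backgrounds. We give a short, self-contained proof of their theorem. The metric is treated as an algebraic relation between the components of a complex two-form, and all the decay rates come from repeating a single estimate. The proof does not need their extra decay assumption on the derivatives of the short range part of the metric.
\end{abstract}

\maketitle

\section{Introduction}

This article is concerned with the passage from local energy decay to pointwise decay for the Maxwell system. The backgrounds are asymptotically flat and may depend on time. They may contain a black hole, whose geometry enters only through two assumed $L^2$ estimates.

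For scalar waves this passage was carried out by Tataru \cite{Tat} for stationary metrics, and by Metcalfe, Tataru and Tohaneanu \cite{MTT1} in general. The same three authors treated the Maxwell field in \cite{MTT2}, and it is their theorem that we reprove. The local energy estimate it requires was obtained for spherically symmetric black holes by Sterbenz and Tataru \cite{StTat}.

Decay for the Maxwell field has also been studied on specific backgrounds: see \cite{ChKl} for Minkowski, \cite{Blue}, \cite{Pas} for Schwarzschild, and \cite{AB}, \cite{Ma} for Kerr. For the homogeneous system on Schwarzschild, the faster rates predicted by Price \cite{Price} are the subject of \cite{Ma} and \cite{MZ}. General theories for wave equations on dynamical backgrounds, under different hypotheses, are due to Luk and Oh \cite{LO} and to Hintz \cite{Hin}. We know of no earlier proof of the theorem of \cite{MTT2} besides the original one.

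That proof has two stages. First, the Cartesian components of the field are viewed as solutions of a system of wave equations, and the lemmas and bootstrap of \cite{MTT1} give the scalar rate $t^{-3}$. Then a conformal change of metric and a curvature computation give an equation for the middle components, and a second bootstrap gains the last power of $t$. The radial part of the field needs separate treatment in the commutator, elliptic and interior estimates.

Our proof has one stage, and quotes no estimate from \cite{MTT1} or \cite{MTT2}. It rests on three observations.

\begin{enumerate}
\item For $\cF=F+i*F$ the Maxwell system is $d\cF=\cG$, together with the algebraic relation $*\cF=-i\cF$. In null coordinates this gives two flat scalar transport equations, in which the metric contributes only error terms. One explicit formula for these equations improves any of our decay bounds, until $t^{-4}$ is reached. No connection or curvature is computed.

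\item The iteration can start from a bound which grows in time. We can therefore lose logarithms when commuting the local energy estimate with vector fields, and no correction terms are needed.

\item The zero resolvent bound is needed only in a fixed ball, since the Biot--Savart law suffices outside it. The radial part then enters the elliptic and interior estimates only through the charge on spheres of bounded radius, which is read off from the source.
\end{enumerate}

Several ideas are taken over from \cite{MTT1}, \cite{MTT2}. These are the alternation between the flat fundamental solution and a fixed time estimate, the change of weights in the latter, the use of the scaling field to control time derivatives, the integration of the charge from infinity, and the recovery of the extreme components from the middle ones. The reduction to a scalar equation for the middle components goes back to Price \cite{Price} and to Fackerell and Ipser \cite{FI}, and is central in \cite{Blue}, \cite{AB}, \cite{StTat}. The form $\cF$ is the classical Riemann--Silberstein field, and regarding a metric as a medium in flat space is also classical \cite{Ple}. The kernel in Lemma~\ref{l:flat} is the Riemann function of the Euler--Poisson--Darboux equation.

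\section{Notation and setup}

\subsection{Notations}
We write $x=r\omega$ with $\omega\in\Sph^2$, and set $u=t-r$, $v=t+r$. For dyadic $R\geq 2$ let $A_R=\{R\leq r<2R\}$, and let $A_1=\{r<2\}$. We fix a smooth function $\chi$ which equals $1$ on $(-\infty,1]$ and $0$ on $[2,\infty)$, and put $\chi_R=\chi(r/R)$. The size of a tensor is measured by its Cartesian components.

Let $Z$ be the collection of the vector fields
\[
\partial=\{\partial_t,\partial_i\},\qquad \Omega=\{x_i\partial_j-x_j\partial_i\},\qquad S=t\partial_t+r\partial_r=u\partial_u+v\partial_v .
\]
A function $f$ belongs to $S^Z(r^k)$ if $|Z^jf|\lesssim_j\la r\ra^k$ for all $j$. For a form $H$ and $\Lambda=(i,j,k)$ we set
\[
H^\Lambda=\Lie_\partial^i\Lie_\Omega^j\Lie_S^kH,\qquad |\Lambda|=|i|+|j|+k,\qquad H^{\leq n}=(H^\Lambda)_{|\Lambda|\leq n},
\]
where $\Lie$ is the Lie derivative. (The length $|\Lambda|$ is weighted differently in \cite{MTT2}, which only changes the value of $m$ below.) The fields $Z$ are affine and span a Lie algebra. Hence $H^{\leq n}$ controls any $n$ of them, applied in any order, either as Lie derivatives or to the Cartesian components.

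\subsection{Space-times}
We consider smooth Lorentzian metrics $g$, with bounded inverse, on a manifold $M$ such that:

\smallskip
$(i)$ The slices $t=const$ are space-like.

$(ii)$ The metric has the form
\[
g=-dt^2+dr^2+(1+g_\omega(r))r^2d\omega^2+g_{sr},\qquad g_\omega\in S^Z(r^{-1}),\quad g_{sr}\in S^Z(r^{-2}).
\]

$(iii)$ Either $M=\R^+\times\R^3$, or $M=\R^+\times(\R^3\setminus B(0,R_0))$ with an outgoing space-like lateral boundary.
\smallskip

Condition $(ii)$ is the asymptotic flatness condition of \cite{MTT2}, written in the normalized coordinates in which their theorem is stated. The normalization also involves a conformal factor, which does not affect the Hodge star on two-forms. As in \cite{MTT2}, we use these coordinates throughout. That paper assumes in addition that
\begin{equation}\label{extra}
\partial g_{sr}\in S^Z(r^{-3}),
\end{equation}
which we do not. We fix a dyadic $r_0\geq2$, with $r_0>R_0$ in the black hole case. By moving a compactly supported piece into $g_{sr}$, we may assume that $g_\omega$ is small and vanishes for $r\leq r_0$.

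\subsection{The Maxwell system}
Let $*$ be the Hodge star of $g$, and $\star$ that of the Minkowski metric. We study smooth real two-forms $F$ which solve
\begin{equation}\label{maxwell}
dF=G_1,\qquad d*F=G_2,
\end{equation}
where $dG_1=dG_2=0$. By $(i)$ and $(iii)$, the evolution is symmetric hyperbolic and needs no boundary condition. Thus the forward Cauchy problem is well posed and has the domain of dependence property.

The radial part $\bar H$ of a form $H$ is its average over the rotation group. Averaging is bounded on Sobolev spaces over annuli, and commutes with $d$, $\star$, $\Lie_S$ and $\Lie_{\partial_t}$. Let $\epsilon$ be the area form of the unit sphere. For a two-form,
\begin{equation}\label{radial}
\bar H=\overline{H_{tr}}\,dt\wedge dr+q[H]\,\epsilon,\qquad q[H](t,r)=\frac1{4\pi}\int_{\{t\}\times\{|x|=r\}}H .
\end{equation}
We call $q[H]$ the charge of $H$. A bar never denotes complex conjugation.

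\subsection{Local energy norms}
Set
\[
\|H\|_{LE}=\sup_R\|\la r\ra^{-\frac12}H\|_{L^2(\R^+\times A_R)},\qquad
\|G\|_{LE^*}=\sum_R\|\la r\ra^{\frac12}G\|_{L^2(\R^+\times A_R)} .
\]
The norms $LE^k$ and $LE^{*,k}$ include all derivatives $\partial^{\leq k}$. We also set
\[
\|H\|_{LE^k_\Max}=\|H\|_{LE^k}+\|\la r\ra\bar H\|_{LE^k},\qquad
\|G\|_{LE^{*,k}_\Max}=\|G\|_{LE^{*,k}}+\|\la r\ra\bar G\|_{LE^{*,k}},
\]
and $E^k[H](t)=\|\partial^{\leq k}H(t)\|_{L^2}$.

The corresponding norms on a single time slice are denoted by $\LE^k_\Max$ and $\LE^{*,k}_\Max$. We write $D$ for the translations used in these fixed time norms. One may take either $D=\nabla_x$ or $D=\partial$, as the proof is the same for both. Finally, let $d^0H=dH-dt\wedge\Lie_{\partial_t}H$.

\begin{definition}
The system \eqref{maxwell} has the weak local energy decay property if its solutions satisfy, for all $k\geq0$,
\begin{equation}\label{led}
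\sup_{t\geq0}E^k[F](t)+\|F\|_{LE^k_\Max}\lesssim_kE^{k+1}[F](0)+\sum_{i=1}^2\|G_i\|_{LE^{*,k+1}_\Max}.
\end{equation}
It satisfies the zero resolvent bound if, for all $k\geq0$ and uniformly over the time slices,
\begin{equation}\label{zero}
\|H\|_{\LE^k_\Max}\lesssim_k\|d^0H\|_{\LE^{*,k}_\Max}+\|d^0*H\|_{\LE^{*,k}_\Max}.
\end{equation}
\end{definition}

We require these estimates only for smooth forms with bounded support on each slice. For such forms, the conditions at infinity imposed in \cite{MTT2} hold trivially.

\section{The main result}

Let $e_A,e_B$ be a Euclidean orthonormal frame tangent to the spheres $|x|=r$. The following is the main theorem of \cite{MTT2}, without the hypothesis \eqref{extra}.

\begin{theorem}\label{main}
Let $g$ satisfy $(i)$--$(iii)$, and assume \eqref{led} and \eqref{zero}. Let $F$ solve \eqref{maxwell}, with $F(0)$, $G_1$ and $G_2$ supported in $\{t\geq r-R_1\}$. Then for every $\Lambda$ there is an $m$ such that
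\begin{equation}\label{peel}
\begin{gathered}
|F^\Lambda_{uA}|\lesssim\frac{\kappa}{\la t\ra\la t-r\ra^3},\qquad
|F^\Lambda_{uv}|+|F^\Lambda_{AB}|\lesssim\frac{\kappa}{\la t\ra^2\la t-r\ra^2},\\
|F^\Lambda_{vA}|\lesssim\frac{\kappa}{\la t\ra^3\la t-r\ra},
\end{gathered}
\end{equation}
where
\[
\kappa=E^m[F](0)+\sum_{i=1}^2\Bigl(\|t^{\frac72}\la r\ra^{-1}G_i^{\leq m}\|_{LE^*}+\|t^{\frac72}\la r\ra\overline{G_i}^{\,\leq m}\|_{LE^*}\Bigr).
\]
\end{theorem}

The remaining sections contain the proof. Section~\ref{s:vf} derives a crude pointwise bound, and is the only place where \eqref{led} is used. Section~\ref{s:ell} turns \eqref{zero} into a weighted elliptic estimate. Section~\ref{s:src} bounds the sources and the charge. The iteration is carried out in Section~\ref{s:proof}.

Each step costs finitely many vector fields, and there are finitely many steps. So in every bound involving $\kappa$ we let $m$, as well as the implicit constant, depend on the number of vector fields on the left.

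\subsection{Preliminary reductions}
By Hardy's inequality
\[
\|f\|_{L^2(0,1)}\lesssim\|t^4\partial_t^{\leq4}f\|_{L^2(0,2)},
\]
we may replace $t^{7/2}$ by $\la t\ra^{7/2}$ in $\kappa$, after increasing $m$.

Next, the conormal of the surface $\{t=r+r^{-1/2}-R,\ r\geq1\}$ has squared length $-r^{-3/2}+O(r^{-2})$. For large $R$ this surface is therefore space-like in $t\geq0$, and the data and sources vanish below it. Hence $F=0$ for $t\leq r-R$.

We now translate time, which preserves the span of $Z$ and all the hypotheses. From here on the initial time is a fixed $t_0\geq2$, and $F$, $G_1$, $G_2$ are supported in $\{u\geq1\}$. On this set
\begin{equation}\label{geom}
1\leq u\leq t\leq v\leq2t,\qquad t\lesssim\la r\ra u,
\end{equation}
and the weights $\la t\ra$, $\la t-r\ra$ in \eqref{peel} are comparable to the new $t$, $u$.

\section{Vector field estimates}\label{s:vf}

Set $\cF=F+i*F$ and $\cG=G_1+iG_2$. Since $**=-1$ on two-forms, \eqref{maxwell} becomes
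\[
d\cF=\cG,\qquad *\cF=-i\cF .
\]
For $r>0$ every two-form can be written as
\begin{equation}\label{null}
H=\psi\,\epsilon+\phi\,du\wedge dv+du\wedge a+dv\wedge b,
\end{equation}
where $\psi,\phi$ are functions and $a,b$ are one-forms on the unit sphere, all depending on $(u,v)$. We denote the first two terms by $\Pi_1H$ and $\Pi_2H$, and their sum by $H_\md$. Measuring $a$ and $b$ on the unit sphere, we have
\[
|H_\md|\approx r^{-2}|\psi|+|\phi|,\qquad |H|\approx|H_\md|+r^{-1}(|a|+|b|).
\]

Let $J$ be the Hodge star on one-forms on $\Sph^2$. The Hodge star of a metric $-dt^2+dr^2+\rho(r)^2d\omega^2$ maps \eqref{null} to
\begin{equation}\label{star}
-2\rho^2\phi\,\epsilon+\frac{\psi}{2\rho^2}\,du\wedge dv-du\wedge Ja+dv\wedge Jb .
\end{equation}
The function $\rho$ affects only the middle components. Accordingly, let $\cK$ be the class of pointwise linear maps on two-forms given by
\[
K=K_{lr}+K_{sr},\qquad K_{lr}=\star\bigl(h_1(r)\Pi_1+h_2(r)\Pi_2\bigr),
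\]
where $h_1,h_2\in S^Z(r^{-1})$ vanish for $r\leq r_0$, and the Cartesian matrix of $K_{sr}$ is in $S^Z(r^{-2})$. In particular $K\in S^Z(r^{-1})$ and $\partial K\in S^Z(r^{-2})$. We write $\cK H^{\leq n}$ for finite sums of terms $KH^\Lambda$ with $K\in\cK$ and $|\Lambda|\leq n$.

\begin{lemma}\label{l:comm}
We have $*-\star\in\cK$. For $|\Lambda|=n$,
\begin{equation}\label{comm}
d\cF^\Lambda=\cG^\Lambda,\qquad(\star+i)\cF^\Lambda\in\cK\cF^{\leq n},\qquad *F^\Lambda-(*F)^\Lambda\in\cK F^{\leq n-1}.
\end{equation}
In particular $|\cF^{\leq n}|\approx|F^{\leq n}|$.
\end{lemma}

\begin{proof}
The first claim follows from $(ii)$ and \eqref{star}. The fields $Z$ are conformal Killing for the Minkowski metric, so their Lie derivatives commute with $\star$, as well as with $d$.

Moreover $[\Lie_X,\cK]\subset\cK$ for $X\in Z$. This is clear for $K_{sr}$. For $K_{lr}$, the fields $\partial_t$, $\Omega$, $S$ commute with $\Pi_1$ and $\Pi_2$, while $[\Lie_{\partial_i},K_{lr}]=\partial_iK_{lr}\in S^Z(r^{-2})$. Now differentiate the identities $(\star+i)\cF=(\star-*)\cF$ and $*F=\star F+(*-\star)F$.
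\end{proof}

\begin{lemma}\label{l:crude}
For all $\Lambda$ we have $|F^\Lambda|\lesssim\kappa\,t^{\frac12}\la r\ra^{-1}$.
\end{lemma}

\begin{proof}
For $T\geq2t_0$ let
\[
N_{n,k}(T)=\sum_{|\Lambda|\leq n}\Bigl(\sup_{t\leq T}E^k[F^\Lambda](t)+\|F^\Lambda\|_{LE^k_\Max[t_0,T]}\Bigr).
\]
Fix $|\Lambda|\leq n$ and put $P=*F^\Lambda-(*F)^\Lambda\in\cK F^{\leq n-1}$. Up to time $T$, the form $F^\Lambda$ agrees with the solution of \eqref{maxwell} which has the same initial data and the closed sources
\[
G_1^\Lambda,\qquad G_2^\Lambda+d\bigl(\chi(t/T)P\bigr).
\]
We apply \eqref{led} to this solution. Since $r\leq t$ on the supports, the data and the $G_i^\Lambda$ contribute $O(\kappa)$.

The form $\chi(t/T)P$ meets only $O(\log T)$ of the sets $A_R$. Also $\overline{KH}=K_{lr}\bar H+\overline{K_{sr}H}$, so $\la r\ra K$ is bounded on $LE^k_\Max$ for $K\in\cK$. Therefore
\[
\|d(\chi(t/T)P)\|_{LE^{*,k+1}_\Max}\lesssim\log T\,\|\la r\ra P\|_{LE^{k+2}_\Max[t_0,2T]}\lesssim\log T\,N_{n-1,k+2}(2T).
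\]
Thus $N_{n,k}(T)\lesssim\kappa+\log T\,N_{n-1,k+2}(2T)$, where the last term is absent for $n=0$. By induction, $N_{n,k}(T)\lesssim\kappa\log^nT$. We conclude by the Sobolev inequality $\la r\ra|f|\lesssim\|\nabla_x^{\leq2}\Omega^{\leq2}f\|_{L^2}$.
\end{proof}

In particular, all the bounds in \eqref{peel} hold for bounded $t$.

\section{Weighted zero resolvent bounds}\label{s:ell}

In this section time is fixed. Let $\|f\|_R=R^{-3/2}\|f\|_{L^2(A_R)}$. We call a function $w$ of dyadic $R\geq1$ \emph{admissible} if $w(1)=1$, $w$ is nondecreasing, and $R^{-2}w$ is nonincreasing. Define
\[
\begin{split}
\|H\|_{X^k_w}&=\sup_Rw(R)\bigl(\|D^{\leq k}H\|_R+R\|\nabla_xD^{\leq k}H\|_R\bigr),\\
\|G\|_{Y^k_w}&=\sum_Rw(R)R\,\|D^{\leq k}G\|_R .
\end{split}
\]
Let $K\in\cK$, and let $H$ vanish on $A_R$ for all $R<R_2$; for $R_2=1$ this is no restriction. The decay of $K$ and $\partial K$ gives
\begin{equation}\label{pert}
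\|d^0(KH)\|_{Y^k_w}\lesssim\sum_{R\geq R_2}R^{-1}\|H\|_{X^k_w}\lesssim R_2^{-1}\|H\|_{X^k_w}.
\end{equation}

\begin{lemma}\label{l:ell}
Let $H$ be a smooth real two-form with bounded spatial support, and let $\cH=H+i*H$. For $k\geq1$ and admissible $w$ we have, uniformly in time,
\begin{equation}\label{ell}
\|H\|_{X^{k-1}_w}\lesssim\|d^0\cH\|_{Y^k_w}+\|D^{\leq k}q[\cH]\|_{r_0}.
\end{equation}
\end{lemma}

\begin{proof}
{\bf The Minkowski case.} A compactly supported vector field on $\R^3$ satisfies $V=\Delta^{-1}(\nabla\dive V-\curl\curl V)$. Thus $V=\mathcal B(\dive V,\curl V)$, where $\mathcal B$ is convolution with a kernel which is homogeneous of degree $-2$, and $\nabla\mathcal B$ is bounded on $L^2$. For $f$ supported in $A_{R'}$,
\[
\|\mathcal Bf\|_R+R\|\nabla\mathcal Bf\|_R\lesssim\min(1,R'/R)^2\,R'\|f\|_{R'}.
\]
For $R\approx R'$ this follows from Young's inequality and the $L^2$ bound, and otherwise from the size of the kernel and its gradient.

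Admissibility gives $w(R)\min(1,R'/R)^2\leq w(R')$. Also, for a real two-form $H'$, the forms $d^0H'$ and $d^0\star H'$ consist of the divergence and curl of its electric and magnetic parts. So if $H'$ has compact support in $\R^3$, then
\begin{equation}\label{flatell}
\|H'\|_{X^k_w}\lesssim\|d^0(H'+i\star H')\|_{Y^k_w},
\end{equation}
uniformly in admissible $w$.

{\bf The far region.} Apply \eqref{flatell} to $H'=(1-\chi_{R_2})H$. By \eqref{pert}, the error made in replacing $\star$ by $*$ is absorbed on the left if $R_2\geq r_0$ is large, depending only on $k$ and $g$. We fix such an $R_2$ and obtain, uniformly in admissible $w$,
\begin{equation}\label{far}
\|(1-\chi_{R_2})H\|_{X^k_w}\lesssim\|d^0\cH\|_{Y^k_w}+N,\qquad N:=\|D^{\leq k}H\|_{L^2(r\leq2R_2)}.
\end{equation}
Let $\cM$ denote the right side of \eqref{ell}. Since $\|\chi_{R_2}H\|_{X^{k-1}_w}\lesssim N$, it remains to show that $N\lesssim\cM$.

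{\bf The near region.} Let $L\geq2R_2$ be dyadic, and apply \eqref{zero} to $\chi_LH$. The sources are the real and imaginary parts of
\[
\chi_Ld^0\cH+d\chi_L\wedge\cH .
\]
The first term contributes at most $C_L\cM$. The $\LE^{*,k}$ norm of the second is $O(L\|D^{\leq k}H\|_L)$. For its radial part, \eqref{radial} shows that
\[
\overline{d\chi_L\wedge\cH}=q[\cH]\,d\chi_L\wedge\epsilon,\qquad\partial_rq[\cH]\,dr\wedge\epsilon=\overline{d^0\cH}.
\]
Integrating the second identity from $A_{r_0}$ to $A_L$, we see that this radial part also contributes at most $C_L\cM$. Hence
\[
N\leq CL\|D^{\leq k}H\|_L+C_L\cM,
\]
with $C$ independent of $L$. On the other hand, \eqref{far} with the admissible weight $\min(R,L)^2\leq L^2w(R)$ gives
\[
\|D^{\leq k}H\|_L\leq C(\cM+L^{-2}N).
\]
Together these give $N\leq C^2L^{-1}N+C_L'\cM$, and we take $L$ large.
\end{proof}

\section{Charges and bounds for the sources}\label{s:src}

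We need to restrict the sources to time slices and to null cones. Let $\gamma_n(u,v)=\sup_\omega|\cG^{\leq n}|$ if $r\geq r_0$ and $t\geq t_0$, and let $\gamma_n=0$ otherwise.

\begin{lemma}\label{l:src}
For all $n$, $k$ and $\Lambda$ we have
\begin{gather}
\sum_RR\,\|\cG^{\leq n}(t)\|_R\lesssim\kappa t^{-4},\label{slice}\\
\int t^2\gamma_n\,du\lesssim\kappa v^{-2}\quad(v\text{ fixed}),\qquad
\int t^2\gamma_n\,dv\lesssim\kappa u^{-2}\quad(u\text{ fixed}),\label{cones}\\
|\partial^{\leq k}q[\cF^\Lambda]|\lesssim\kappa t^{-4}\quad\text{on }A_{r_0}.\label{charge}
\end{gather}
\end{lemma}

\begin{proof}
Along the flow of $S$ we have
\begin{equation}\label{flow}
|f(t,x)|\leq\int_1^2(|f|+|Sf|)(\lambda t,\lambda x)\,d\lambda .
\end{equation}
This implies
\[
\|f(t)\|_{L^2(A_R)}\lesssim t^{-\frac12}\|S^{\leq1}f\|_{L^2([t,2t]\times(A_R\cup A_{2R}))}.
\]
Summing over $R$ with the weights $R^{-1/2}$ and $R^{3/2}$ from the definition of $\kappa$, we obtain \eqref{slice} and
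\begin{equation}\label{Lone}
\|\Lie_S^j\bar\cG(t)\|_{L^1}\lesssim\sum_RR^{\frac32}\|\Lie_S^j\bar\cG(t)\|_{L^2(A_R)}\lesssim\kappa t^{-4}.
\end{equation}

Next, Sobolev embedding on $\Sph^2$ and the Cauchy--Schwarz inequality give
\[
\iint_{t\geq T}t^2\gamma_{n+1}\,du\,dv\lesssim T^{-1}\sum_RR^{-\frac12}\|t^{\frac72}\cG^{\leq n+3}\|_{L^2([t_0,\infty)\times A_R)}\lesssim\kappa T^{-1}.
\]
By \eqref{flow}, the first integral in \eqref{cones} is bounded by a multiple of $v^{-1}$ times this double integral with $T=v/2$. The second is bounded by a multiple of $u^{-1}$ times the double integral with $T=u$. This proves \eqref{cones}.

On $A_{r_0}$ we have $|\cG^{\leq n}|\lesssim\kappa t^{-4}$, by \eqref{slice} and Sobolev embedding. Since $dq[\cF^\Lambda]\wedge\epsilon=\overline{\cG^\Lambda}$, it suffices to prove \eqref{charge} for $k=0$. If $\cF^\Lambda=\Lie_X\cF^{\Lambda'}$ with $X\in\{\partial,\Omega\}$, then Cartan's formula gives $q[\cF^\Lambda]=q[\iota_X\cG^{\Lambda'}]$, and $X$ is bounded on $A_{r_0}$. Otherwise $\cF^\Lambda=\Lie_S^j\cF$, and Stokes' theorem gives
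\begin{equation}\label{stokes}
4\pi\,q[\Lie_S^j\cF](t,r)=-\int_{\{t\}\times\{|x|>r\}}\Lie_S^j\bar\cG .
\end{equation}
This is $O(\kappa t^{-4})$ by \eqref{Lone}.
\end{proof}

\section{Proof of the main result}\label{s:proof}

We first show that decay in the region $r\approx t$ spreads to the interior. We then derive and solve the transport equations which improve the decay for $r\approx t$. Alternating these two steps proves the theorem.

\subsection{Bounds in the interior}

\begin{proposition}\label{p:int}
Let $\beta\leq4$. Suppose that $|F^\Lambda|\lesssim\kappa\,t^{2-\beta}\la r\ra^{-2}$ in $\{r\leq t/2\}$, for all $\Lambda$. Then $|F^\Lambda|\lesssim\kappa\,t^{-\beta}$ in the same region, for all $\Lambda$.
\end{proposition}

\begin{proof}
We begin by showing that, for $|\Lambda|=n$,
\begin{equation}\label{dt}
|\partial_t\cF^\Lambda|\lesssim t^{-1}|\cF^{\leq n+1}|+|\cG^{\leq n}|,\qquad r\leq t/2 .
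\end{equation}
Let $\xi=dr-\frac rtdt$. Expressing the spatial derivatives through $\partial_t$, $S$ and $\Omega$, we find for any form $H$ that
\[
\xi\wedge\partial_tH=-\tfrac rt\,dH+O(t^{-1}|H^{\leq1}|).
\]
Take $H=\cF^\Lambda$ and $H=\star\cF^\Lambda$, and use \eqref{comm}. This shows that $\xi\wedge\partial_t\cF^\Lambda$ and $\xi\wedge\star\partial_t\cF^\Lambda$ are bounded by the right side of \eqref{dt}. In the Minkowski metric we have $\la\xi,\xi\ra\geq\frac34$, and every two-form satisfies
\[
\la\xi,\xi\ra H=\iota_\xi(\xi\wedge H)+\xi\wedge\iota_\xi H,\qquad|\iota_\xi H|=|\xi\wedge\star H|.
\]
With $H=\partial_t\cF^\Lambda$, this gives \eqref{dt}.

Now let $\theta\in\{\frac32,1,\frac12,0\}$, and assume that for all $\Lambda$
\begin{equation}\label{theta}
|F^\Lambda|\lesssim\kappa\,t^{-\beta}(t/\la r\ra)^{\theta+\frac12},\qquad r\leq t/2 .
\end{equation}
For $\theta=\frac32$ this is the hypothesis. It suffices to show that the exponent $\theta+\frac12$ can be lowered to $\theta$. We may assume that $t>8r_0$ and $r\leq t/4$. Let $\eta=\chi(4r/t)$ and $w(R)=R^\theta$. We claim that
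\begin{equation}\label{claim}
\|\eta F^\Lambda(t)\|_{X^k_w}\lesssim\kappa\,t^{\theta-\beta}\qquad\text{for all }k\text{ and }\Lambda .
\end{equation}

We argue by induction on $n=|\Lambda|$, applying Lemma~\ref{l:ell} to $H=\eta F^\Lambda$. By \eqref{comm},
\[
\cH\in\eta\cF^\Lambda+i\,\cK(\eta F^{\leq n-1}).
\]
The second term is absent for $n=0$. Otherwise it contributes $O(\kappa t^{\theta-\beta})$ to the right side of \eqref{ell}, by \eqref{pert} with $R_2=1$ and the induction hypothesis. The charge of the first term is bounded by \eqref{charge}. By \eqref{dt},
\[
|D^{\leq k}d^0(\eta\cF^\Lambda)|\lesssim|\cG^{\leq n+k}|+t^{-1}|\cF^{\leq n+k+1}|,
\]
and the left side vanishes for $r\geq t/2$. So \eqref{slice} and \eqref{theta} give
\[
\|d^0(\eta\cF^\Lambda)\|_{Y^k_w}\lesssim\kappa\,t^{\theta-4}+\kappa\,t^{\theta-\beta}\sum_{R\leq t}(R/t)^{\frac12}\lesssim\kappa\,t^{\theta-\beta}.
\]
This proves \eqref{claim}. The pointwise bound follows from the Sobolev inequality
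\[
\|f\|_{L^\infty(A_R)}\lesssim\|\Omega^{\leq2}f\|_R+R\|\partial_r\Omega^{\leq2}f\|_R,\qquad R\geq r_0,
\]
and from $H^2\subset L^\infty$ in $\{r\leq r_0\}$.
\end{proof}

\subsection{The Maxwell system as two transport equations}
In this subsection $r\geq r_0$. Fix $\Lambda$ with $|\Lambda|=n$. Let $\psi,\phi,a,b$ be the components \eqref{null} of $\cF^\Lambda$, and write
\[
\cG^\Lambda=\mu_u\,du\wedge\epsilon+\mu_v\,dv\wedge\epsilon+du\wedge dv\wedge\nu .
\]
Then $|\mu_u|+|\mu_v|+r|\nu|\lesssim r^2\gamma_n$. Let $d_\omega$ be the exterior derivative on $\Sph^2$. From now on $\curl$ is defined by $d_\omega a=(\curl a)\epsilon$, so that $\curl Jd_\omega=\Delta_\omega$. The equation $d\cF^\Lambda=\cG^\Lambda$ reads
\begin{equation}\label{system}
\partial_u\psi-\curl a=\mu_u,\qquad\partial_v\psi-\curl b=\mu_v,\qquad d_\omega\phi-\partial_va+\partial_ub=\nu .
\end{equation}

The metric enters only through
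\[
e_0=\phi-\frac{i\psi}{2r^2},\qquad e_1=(J-i)a,\qquad e_2=(J+i)b .
\]
By \eqref{star} these are, up to constant factors, the last three components of $(\star+i)\cF^\Lambda$. Since $K_{lr}$ involves only the middle components, \eqref{comm} gives
\begin{equation}\label{errors}
e_0\in S^Z(r^{-1})\cF^{\leq n}_\md+S^Z(r^{-2})\cF^{\leq n},\qquad e_1,e_2\in S^Z(r^{-1})\cF^{\leq n}.
\end{equation}
Here $\cF^{\leq n}_\md$ denotes the middle parts of the forms in $\cF^{\leq n}$. Set
\[
\zeta=\tfrac i2\curl(J-i)b=\curl b+\tfrac i2\curl e_2,
\]
and apply $\frac i2\curl(J-i)$ to the third equation in \eqref{system}. Together with the second equation, this gives
\begin{equation}\label{transport}
\partial_v\psi=\zeta+f_1,\qquad\partial_u\zeta=\frac1{4r^2}\Delta_\omega\psi+f_0,
\end{equation}
where
\[
f_1=\mu_v-\tfrac i2\curl e_2,\qquad f_0=\tfrac i2\bigl(\curl(J-i)\nu+\partial_v\curl e_1-\Delta_\omega e_0\bigr).
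\]

We measure the sources in \eqref{transport} by
\begin{equation}\label{hdef}
h(u,v)=\sup_\omega\bigl(r|\Omega^{\leq8}f_0|+|\Omega^{\leq8}f_1|\bigr).
\end{equation}
Using \eqref{errors}, the identity $v\partial_v=S-u\partial_u$, and the bound $r^{-1}\lesssim u/t$ from \eqref{geom}, we obtain
\begin{equation}\label{hbound}
h\lesssim\sup_\omega\Bigl(|\cF^{\leq n+10}_\md|+\frac ut|\cF^{\leq n+10}|\Bigr)+r^2\gamma_{n+10}.
\end{equation}

It remains to express $a$ and $b$ through $\psi$ and $\zeta$. Every one-form $\alpha$ on $\Sph^2$ satisfies
\[
\|\alpha\|_{L^\infty}\lesssim\|\curl\alpha\|_{L^\infty}+\|\curl J\alpha\|_{L^\infty},
\]
because $\Sph^2$ has no harmonic one-forms and its Green function has integrable gradient. Hence, with norms in $L^\infty(\Sph^2)$,
\begin{equation}\label{hodge}
\|a\|\lesssim\|\curl a\|+\|\curl e_1\|,\qquad\|b\|+\|\curl b\|\lesssim\|\zeta\|+\|\curl e_2\|.
\end{equation}
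By the first two equations in \eqref{system}, $S\psi=u\curl a+v\curl b+u\mu_u+v\mu_v$. The condition $d\cG^\Lambda=0$ says that $\partial_u\mu_v=\partial_v\mu_u-\curl\nu$, so
\[
\partial_u(u\mu_u+v\mu_v)=(1+S)\mu_u-v\curl\nu=O(t^2\gamma_{n+1}).
\]
We integrate this from $u=1$ with $v$ fixed. If $t\geq2t_0$, the path stays in $\{t\geq t_0,\ r\geq r_0\}$, and \eqref{cones} gives
\begin{equation}\label{curla}
u\curl a=S\psi-v\curl b+O(\kappa v^{-2}).
\end{equation}

\subsection{The flat estimate}
With $r'=(v'-u')/2$, define
\[
I[h](u,v)=\int_u^vh(u,v')\,dv'+\int_1^uh(u',v)\,du'+\int_u^v\!\!\int_1^u\frac{h(u',v')}{r'}\,du'dv' .
\]

\begin{lemma}\label{l:flat}
Let $\psi,\zeta,f_0,f_1$ be any smooth functions, supported in $\{u\geq1,\ r\geq1\}$, which satisfy \eqref{transport}. Define $h$ by \eqref{hdef}. Then
\[
|\psi|+r|\zeta|\lesssim I[h].
\]
\end{lemma}

\begin{proof}
By \eqref{transport}, the function $\psi/r$ is the forward solution in $\R^{1+3}$ of
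\[
(\partial_t^2-\Delta)(\psi/r)=4r^{-1}(f_0+\partial_uf_1).
\]
The forward fundamental solution is $(2\pi)^{-1}\delta\bigl((t-t')^2-|x-x'|^2\bigr)1_{t>t'}$, and
\[
(t-t')^2-|x-x'|^2=2rr'(\omega\cdot\omega'-1+2z_1z_2),\qquad z_1=\frac{u-u'}{v'-u'},\quad z_2=\frac{v-v'}{v-u}.
\]
The part of the backward light cone where $u'\geq1$ projects onto the rectangle $Q=\{1\leq u'\leq u\leq v'\leq v\}$, on which $z_1,z_2\in[0,1]$.

Let a subscript $\ell$ denote the projection onto spherical harmonics of degree $\ell$, and let $P_\ell$ be the Legendre polynomial. The Funk--Hecke formula states that
\[
\int_{\Sph^2}\delta(\omega\cdot\omega'-s)f_\ell(\omega')\,d\omega'=2\pi P_\ell(s)f_\ell(\omega),\qquad|s|<1 .
\]
Since $dt'dr'=\frac12du'dv'$, it yields
\[
\psi_\ell=\iint_Q\Gamma\,(f_{0,\ell}+\partial_{u'}f_{1,\ell})\,du'dv',\qquad\Gamma=P_\ell(1-2z_1z_2).
\]
We integrate by parts in $u'$, and then compute $\zeta=\partial_v\psi-f_1$. As $\Gamma=1$ on the sides $u'=u$ and $v'=v$, we get
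\[
\begin{split}
\psi_\ell&=\int_u^vf_{1,\ell}(u,v')\,dv'+\iint_Q\bigl(\Gamma f_{0,\ell}-\partial_{u'}\Gamma\,f_{1,\ell}\bigr)\,du'dv',\\
\zeta_\ell&=\int_1^uf_{0,\ell}(u',v)\,du'+\iint_Q\bigl(\partial_v\Gamma\,f_{0,\ell}-\partial_v\partial_{u'}\Gamma\,f_{1,\ell}\bigr)\,du'dv'.
\end{split}
\]

Here $z_1$ does not depend on $v$, $z_2$ does not depend on $u'$, and
\[
2r'\partial_{u'}z_1=z_1-1,\qquad2r\,\partial_vz_2=1-z_2 .
\]
On $[-1,1]$ we have $|P_\ell|\leq1$, and so $|P_\ell'|\leq\ell^2$ and $|P_\ell''|\leq\ell^4$ by Markov's inequality. Thus $\Gamma$, $r'\partial_{u'}\Gamma$, $r\partial_v\Gamma$ and $rr'\partial_v\partial_{u'}\Gamma$ are all $O((1+\ell)^4)$ on $Q$.

The projection $f\mapsto f_\ell$ has norm at most $2\ell+1$ on $L^\infty(\Sph^2)$. Applying it to $(1-\Delta_\omega)^4f_0$ and $(1-\Delta_\omega)^4f_1$ gives $r|f_{0,\ell}|+|f_{1,\ell}|\lesssim(1+\ell)^{-7}h$. Finally, $r'\geq r$ on the side $v'=v$. Hence $|\psi_\ell|+r|\zeta_\ell|\lesssim(1+\ell)^{-3}I[h]$, and we sum over $\ell$.
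\end{proof}

\subsection{The iteration}
Consider the weights
\[
W_0=v^{\frac32},\qquad W_1=v^{\frac12},\qquad W_2=u^{-\frac12},\qquad W_3=u^{-\frac32},\qquad W_4=u^{-2}.
\]
For $0\leq j\leq3$ and $1\leq u\leq v$ they satisfy
\begin{equation}\label{weights}
u^{-2}+v^{-1}W_j+I[v^{-2}W_j]\lesssim W_{j+1}.
\end{equation}
Only the double integral in $I$ needs comment. Where $v'\leq2u'$ we have $u'\approx v'\approx u$, and $1/r'$ has integral $O(u)$ over this set. Its contribution is therefore $O(u^{-1}W_j(u,u))$. Elsewhere $r'\approx v'$, and the contribution is bounded by a multiple of
\[
\int_u^\infty\!\!\int_1^u(v')^{-3}\,W_j(u',v')\,du'dv'.
\]
For $j=0,1,2,3$, both contributions are $O(u^{1/2})$, $O(u^{-1/2})$, $O(u^{-3/2})$, $O(u^{-2})$ respectively.

We also note that, by \eqref{cones},
\begin{equation}\label{Igamma}
I[r^2\gamma_n]\lesssim\kappa\Bigl(u^{-2}+v^{-2}+\int_u^v(v')^{-3}dv'\Bigr)\lesssim\kappa u^{-2}.
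\end{equation}

\begin{proposition}\label{p:iter}
For $0\leq j\leq4$ and all $\Lambda$,
\begin{equation}\label{Hj}
|\cF^\Lambda_\md|+\frac ut|\cF^\Lambda|\lesssim\kappa\,\frac{W_j}{t^2}.
\end{equation}
\end{proposition}

\begin{proof}
It suffices to prove, for all $\Lambda$, the weaker bound
\begin{equation}\label{weak}
|\cF^\Lambda_\md|+\frac ut|\cF^\Lambda|\lesssim\kappa\,\frac{W_j}{\la r\ra^2}.
\end{equation}
Indeed, the two bounds agree for $r\geq t/2$. For $r\leq t/2$ we have $u\approx t$ and $W_j\approx t^{2-\beta}$ with $\beta\leq4$, so Proposition~\ref{p:int} applies.

For $j=0$, \eqref{weak} follows from Lemma~\ref{l:crude}. We now assume \eqref{Hj} for some $j\leq3$ and prove \eqref{weak} for $j+1$. For bounded $r$ this is immediate from \eqref{weights}. So we may assume that $r\geq2r_0$ and $t\geq2t_0$.

By \eqref{hbound} and \eqref{Hj},
\[
h\lesssim\kappa\,v^{-2}W_j+r^2\gamma_{n+10}.
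\]
Multiply $\psi$ and $\zeta$ by $(1-\chi_{r_0})(1-\chi(t/t_0))$ and extend them by zero. The new terms in \eqref{transport} are supported where $r\approx1$. There $u\approx t$, so by \eqref{Hj} they obey the same bound. Lemma~\ref{l:flat}, \eqref{weights} and \eqref{Igamma} now give
\[
|\psi|+r|\zeta|\lesssim\kappa W_{j+1}.
\]
Since $\Lambda$ is arbitrary, the same bound holds for $S\psi$, which is the first component of $\Lie_S\cF^\Lambda$. By \eqref{errors}, \eqref{Hj} and \eqref{weights},
\[
r^2|e_0|+ru\bigl(|\curl e_1|+|\curl e_2|\bigr)\lesssim\kappa\,t^{-1}W_j\lesssim\kappa W_{j+1}.
\]
The definition of $e_0$, \eqref{hodge} and \eqref{curla} then give, in turn,
\[
|\phi|\lesssim\kappa\frac{W_{j+1}}{r^2},\qquad|b|+|\curl b|\lesssim\kappa\frac{W_{j+1}}r,\qquad|a|\lesssim\kappa\,\frac tu\,\frac{W_{j+1}}r .
\]
Together with the bound for $\psi$, this is \eqref{weak} for $j+1$.
\end{proof}

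\subsection{Peeling estimates}
For $j=4$, Proposition~\ref{p:iter} states that
\begin{equation}\label{final}
|\cF^\Lambda|\lesssim\frac\kappa{tu^3},\qquad|\cF^\Lambda_\md|\lesssim\frac\kappa{t^2u^2}.
\end{equation}
Since $F^\Lambda$ is the real part of $\cF^\Lambda$, this proves \eqref{peel}, except for the bound on $F^\Lambda_{vA}$ when $u\leq v/3$ and $v$ is large.

In that region $r\approx t\approx v$. By \eqref{transport}, \eqref{hbound} and \eqref{final},
\[
|\partial_u\zeta|\lesssim\kappa v^{-2}u^{-2}+r\gamma_{n+10}.
\]
On $u=v/3$ we have $|\zeta|\lesssim r|\cF^{\leq n+1}|\lesssim\kappa v^{-3}$. Integrating from there with $v$ fixed, and using \eqref{cones}, we get $|\zeta|\lesssim\kappa v^{-2}u^{-1}$. Also $|\curl e_2|\lesssim\kappa v^{-2}u^{-3}$, by \eqref{errors} and \eqref{final}. Hence \eqref{hodge} gives
\[
|F^\Lambda_{vA}|\lesssim r^{-1}|b|\lesssim\frac\kappa{t^3u}.
\]
This completes the proof of Theorem~\ref{main}.\qed

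\medskip
The improved bound for the radial part noted in \cite{MTT2} follows as well. For bounded $r$ it is contained in \eqref{final}. For $r\geq r_0$, take $\Lambda=0$. By \eqref{stokes} and \eqref{Lone}, $\bar\psi=q[\cF]=O(\kappa t^{-4})$. By \eqref{star} with $\rho^2=(1+g_\omega)r^2$, we have $\phi=i\psi/(2\rho^2)+O(r^{-2}|\cF|)$. Averaging, and using \eqref{final} and \eqref{geom}, we obtain
\[
|\bar F|\lesssim\frac{\kappa}{\la r\ra^2\,t\,u^3}\lesssim\frac{\kappa}{t^2\la r\ra u^2}.
\]

\end{document}
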